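\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Pw}{\mathcal{P}^{\mathrm{weak}}_{\chi_0}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of the degenerate J-flow]{A short proof of convergence for the degenerate J-flow on K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Song and Weinkove on the degenerate J-flow on K\"ahler surfaces. It rests on the Chern--Lu inequality and one barrier, and uses neither energy functionals nor weak solutions of the complex Monge--Amp\`ere equation. It also shows that the potentials converge uniformly on the whole surface, at an exponential rate.
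\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\chi_0)$ be a compact connected K\"ahler surface. For a function $v$ put $\chi_v=\chi_0+dd^c v$, and write $\mathcal{P}_{\chi_0}$ for the set of $v\in C^\infty(M)$ with $\chi_v>0$. The \emph{J-flow} associated with a closed real $(1,1)$ form $\omega_0$ is
\begin{equation} \label{jflow}
\frac{\partial \varphi}{\partial t} = c_0 - \frac{2\chi_\varphi\wedge\omega_0}{\chi_\varphi^2}, \quad \varphi|_{t=0}=\varphi_0\in\mathcal{P}_{\chi_0}, \quad \textrm{where } c_0=\frac{2[\chi_0]\cdot[\omega_0]}{[\chi_0]^2}.
\end{equation}
It goes back to Donaldson \cite{Do} and Chen \cite{Ch1}. When $\omega_0$ is K\"ahler, Chen \cite{Ch2} proved that \eqref{jflow} has a smooth solution on $M\times[0,\infty)$. If in addition
\begin{equation} \label{condition}
c_0[\chi_0]-[\omega_0] \ \textrm{ is a K\"ahler class},
\end{equation}
then by Weinkove \cite{W1, W2} the flow converges to a solution of the critical equation
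\begin{equation} \label{critical}
2\chi_{\varphi}\wedge\omega_0=c_0\chi_{\varphi}^2.
\end{equation}
See \cite{SW1} for higher dimensions, and \cite{FLSW, Mu} for the case where the class in \eqref{condition} lies on the boundary of the K\"ahler cone.

In order to study the Mabuchi energy on minimal surfaces of general type, Song and Weinkove \cite{SW2} allowed the form $\omega_0$ to degenerate along an effective divisor $D$. Let $s$ be a defining section of $D$, let $H$ be a Hermitian metric on the associated line bundle, with curvature $R_H$, and let $\hat\omega$ be a K\"ahler metric on $M$. Their hypotheses are that $\omega_0$ is smooth and closed, that
\begin{equation} \label{degenerate}
\omega_0\ge C_0^{-1}|s|_H^{2\beta}\,\hat\omega \quad \textrm{for some } C_0,\beta>0,
\end{equation}
and that $\omega_0-\rho R_H$ is K\"ahler for some $\rho>0$. We will not need the last of these. Solutions are sought in
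$$\Pw=\{v\in \mathrm{PSH}_{\chi_0}(M)\cap L^\infty(M)\cap C^\infty(M\setminus D) \ | \ \chi_v>0 \textrm{ on } M\setminus D\},$$
where $\mathrm{PSH}_{\chi_0}(M)$ is the set of $\chi_0$-plurisubharmonic functions. The purpose of this note is to give a short proof of their main theorem, in the following form.

\begin{theorem} \label{main}
Let $\omega_0$ be a smooth closed real $(1,1)$ form satisfying \eqref{condition} and \eqref{degenerate}, and let $\varphi_0\in\mathcal{P}_{\chi_0}$.
\begin{enumerate}
\item[(i)] There is exactly one family $\varphi(t)\in\Pw$, $t\ge 0$, which solves \eqref{jflow} on $M\setminus D$ and has $\sup_{M\setminus D}|\partial\varphi/\partial t|$ bounded independently of $t$. It is smooth on $(M\setminus D)\times[0,\infty)$.
\item[(ii)] As $t\to\infty$, $\varphi(t)$ converges in $C^\infty_{\mathrm{loc}}(M\setminus D)$ to a function $\varphi_\infty\in\Pw$ which solves \eqref{critical} on $M\setminus D$. Moreover, for some $C,\lambda>0$,
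\begin{equation} \label{rate}
\sup_M|\varphi(t)-\varphi_\infty|\le Ce^{-\lambda t}.
\end{equation}
\item[(iii)] Any two functions in $\Pw$ which solve \eqref{critical} on $M\setminus D$ differ by a constant.
\end{enumerate}
\end{theorem}

Apart from \eqref{rate}, which as far as we know is new, this is \cite[Theorem 1.1]{SW2}. The second order estimate in that paper is a long computation, involving a completion of the square in the third derivatives and an auxiliary function of Phong--Sturm \cite{PS}. Convergence is then deduced, following \cite{FLSW}, from two energy functionals extended to bounded plurisubharmonic functions, together with Ko{\l}odziej's uniqueness theorem \cite{K} for weak solutions of the Monge--Amp\`ere equation. T\^o \cite{To} extended existence, uniqueness and convergence of the flow to all dimensions, using an Alexandrov--Bakelman--Pucci argument for the $L^\infty$ bound. His second order estimate already does without the Phong--Sturm function.

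Our proof is shorter for two reasons. First, the differential inequality behind the second order estimate follows from applying the Chern--Lu inequality \cite{Lu} twice, to two different pairs of metrics. The curvature of the evolving metric cancels, and there are no third order terms left to estimate. (For K\"ahler $\omega_0$, an inequality of the same type was obtained by direct computation in \cite{W1}; see also \cite{Ch2}.)

Second, we choose $\chi_0$ in its class so that the zero function is a strict subsolution outside one small ball, disjoint from $D$. This barrier spreads the ordinary Harnack inequality on that ball to all of $M$, divisor included. Cao's classical oscillation argument \cite{Ca} then gives exponential decay of $\partial\varphi/\partial t$, just as for a nondegenerate flow. The same barrier gives (iii). The pairing of a barrier with a local Harnack inequality is modeled on the Doeblin--Harris criterion for ergodicity of Markov chains \cite{MT}.

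Several ingredients are taken over from \cite{SW2}, and are proved again here. These are the approximation by smooth flows, the $L^\infty$ bound (based on \cite{Ch1, FLSW}), and the use of $\log|s|_H^2$ in the maximum principle, both for the second order estimate (after Tsuji \cite{Ts}) and for uniqueness of the flow (after Song--Tian \cite{ST}). We quote without proof Chen's long time existence theorem stated above, Yau's theorem, standard local theory for uniformly elliptic and parabolic equations, and the extension of bounded plurisubharmonic functions across a divisor.

Section \ref{sectionestimates} contains the estimates, which are collected in Proposition \ref{mainprop}. Theorem \ref{main} is deduced from them in Section \ref{sectionproof}.

We normalize $dd^c=\sqrt{-1}\partial\ov{\partial}$, write $\dot\varphi=\partial\varphi/\partial t$, and use the same letter for a $(1,1)$ form and its Hermitian matrix of components. Thus $\tr_\chi\omega=\chi^{\ov{j}i}\omega_{i\ov{j}}=2\chi\wedge\omega/\chi^2$. A constant is called \emph{uniform} if it is independent of $t$ and of the parameter $\ve$ below. The letter $C$ denotes a uniform constant whose value may change.

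\section{Estimates for the approximating flows} \label{sectionestimates}

We use Yau's theorem \cite{Y} in the following form.

\begin{quote}
\emph{Let $\theta$ be a K\"ahler form and $\Omega$ a smooth positive volume form on $M$ with $\int_M\Omega=\int_M\theta^2$. Then there is a smooth $\psi$ with $\theta+dd^c\psi>0$, $(\theta+dd^c\psi)^2=\Omega$ and $\int_M\psi\,\theta^2=0$. If $\Lambda^{-1}\hat\omega\le\theta\le\Lambda\hat\omega$ and $\Omega\le\Lambda\hat\omega^2$, then $\sup_M|\psi|$ is bounded in terms of $M$, $\hat\omega$ and $\Lambda$.}
\end{quote}
The bound comes from Yau's Moser iteration, which involves only $\sup\Omega/\theta^2$ and the volume, Sobolev constant and Poincar\'e constant of $\theta$; see \cite{Ti}.

We start with some normalizations. Scale $H$ so that $|s|:=|s|_H\le1$. Since $c_0>0$, we may divide $\omega_0$ by $c_0$ and rescale time so that $c_0=1$. The K\"ahler class $[\chi_0]-[\omega_0]$ then has square $[\omega_0]^2$. Fix a coordinate ball $\{|z|<2\}\Subset M\setminus D$, put $B=\{|z|\le1\}$, and let $\zeta:M\to[0,1]$ be a smooth function, not identically zero, supported in $B$. By Yau's theorem there is a K\"ahler form $\alpha\in[\chi_0]-[\omega_0]$ with
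$$\alpha^2=(1-\zeta)\,\omega_0^2+a_0\,\hat\omega^2, \qquad a_0=\int_M\zeta\,\omega_0^2\Big/\int_M\hat\omega^2>0.$$
Replacing $\chi_0$ by the cohomologous K\"ahler form $\alpha+\omega_0$ only shifts all potentials by a fixed smooth function. So from now on $\chi_0=\alpha+\omega_0$.

For $0\le\ve\le1/4$ define
$$\omega_\ve=(1-\ve)\omega_0+\ve\alpha, \qquad \alpha_\ve=(1-\ve)\alpha+\ve\omega_0.$$
Then $\chi_0=\alpha_\ve+\omega_\ve$ and $\alpha_\ve^2-\omega_\ve^2=(1-2\ve)(\alpha^2-\omega_0^2)$, and
\begin{equation} \label{forms}
\tfrac34\alpha\le\alpha_\ve\le C\alpha, \qquad C^{-1}|s|^{2\beta}\alpha\le\omega_\ve\le C\alpha.
\end{equation}
Wherever $\chi_v>0$, set
\begin{equation} \label{F}
F_\ve(v):=1-\tr_{\chi_v}\omega_\ve=\frac{(\alpha_\ve+dd^cv)^2-\omega_\ve^2}{\chi_v^2}.
\end{equation}
The second expression shows that $\int_MF_\ve(v)\chi_v^2=0$ for $v\in\mathcal{P}_{\chi_0}$. By the choice of $\alpha$, it also shows that for a uniform $\kappa>0$,
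\begin{equation} \label{barrier}
F_\ve(0)\ge\kappa \quad\textrm{on } M\setminus B.
\end{equation}
This is our barrier. We will also use a version with a pole along $D$. Put $\eta=\delta\log|s|^2\le0$, so that $dd^c\eta=-\delta R_H$ on $M\setminus D$. In view of \eqref{barrier}, we can fix $\delta>0$ so small that
\begin{equation} \label{eta}
dd^c\eta\ge-\tfrac14\alpha \ \textrm{ on } M\setminus D, \qquad F_0(\eta)>0 \ \textrm{ on } M\setminus(B\cup D).
\end{equation}

For positive Hermitian matrices $X,Y$ and a nonnegative one $\omega$, expanding the inequality $\tr\big(\omega(X^{-1}-Y^{-1})Y(X^{-1}-Y^{-1})\big)\ge0$ gives
\begin{equation} \label{matrix}
-\tr(Y^{-1}\omega)\le-2\tr(X^{-1}\omega)+\tr(X^{-1}\omega X^{-1}Y),
\end{equation}
with equality if $X=Y$. Taking $X=\chi_v$ and $Y=\chi_w$, we get the concavity inequality
\begin{equation} \label{concave}
F_\ve(w)\le F_\ve(v)+L_v(w-v),
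\end{equation}
where $L_v=\chi_v^{\ov{j}p}\chi_v^{\ov{q}i}(\omega_\ve)_{p\ov{q}}\,\partial_i\partial_{\ov{j}}$ is the linearization of $F_\ve$ at $v$.

For $\ve>0$ the form $\omega_\ve$ is K\"ahler, and $2[\chi_0]\cdot[\omega_\ve]=[\chi_0]^2$ by the integral identity above. Hence Chen's theorem \cite{Ch2} provides a smooth solution $\varphi_\ve(t)\in\mathcal{P}_{\chi_0}$, $t\ge0$, of
$$\dot\varphi_\ve=F_\ve(\varphi_\ve), \qquad \varphi_\ve|_{t=0}=\varphi_0.$$

\begin{proposition} \label{mainprop}
There are uniform constants $C,\lambda>0$ such that on $M\times[0,\infty)$,
$$|\varphi_\ve|\le C, \qquad \chi_{\varphi_\ve}\ge C^{-1}\omega_\ve, \qquad |\dot\varphi_\ve|\le Ce^{-\lambda t}.$$
For each compact $K\subset M\setminus D$, every derivative of $\varphi_\ve$ is uniformly bounded on $K\times[0,\infty)$.
\end{proposition}

For the rest of this section we fix $\ve\in(0,1/4]$ and abbreviate $\varphi=\varphi_\ve$, $\omega=\omega_\ve$, $\chi=\chi_\varphi$. We write $L_\varphi=h^{\ov{j}i}\partial_i\partial_{\ov{j}}$ and $\Box=\partial_t-L_\varphi$. From the flow equation and \eqref{concave},
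\begin{equation} \label{box}
\Box\dot\varphi=0, \qquad \Box(\varphi-v)\ge F_\ve(v) \quad\textrm{for every } v\in\mathcal{P}_{\chi_0}.
\end{equation}

\begin{lemma} \label{lemmaC0}
We have $|\varphi|+|\dot\varphi|\le C$ and $\chi\ge C^{-1}\omega$.
\end{lemma}

\begin{proof}
The maximum principle gives $|\dot\varphi|\le\sup_M|F_\ve(\varphi_0)|\le C$. So $\tr_\chi\omega\le C$, and hence $\omega\le C\chi$. By Yau's theorem and \eqref{forms}, there is a smooth $\psi$ with
$$\alpha_\ve+dd^c\psi>0, \qquad (\alpha_\ve+dd^c\psi)^2=\omega^2, \qquad |\psi|\le C.$$
Then $\chi_\psi>\omega>0$, and $F_\ve(\psi)=0$ by \eqref{F}. Now \eqref{concave} gives both $\Box(\varphi-\psi)\ge0$ and $(\partial_t-L_\psi)(\varphi-\psi)\le0$. Therefore $|\varphi-\psi|\le\sup_M|\varphi_0-\psi|\le C$.
\end{proof}

We turn to $u:=\tr_\alpha\chi$. The curvature tensor of a K\"ahler metric $a$ is
\begin{equation} \label{curvature}
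R^a_{k\ov{l}i\ov{j}}=-\partial_k\partial_{\ov{l}}a_{i\ov{j}}+a^{\ov{q}p}\,\partial_ka_{i\ov{q}}\,\partial_{\ov{l}}a_{p\ov{j}}=R^a_{i\ov{j}k\ov{l}}.
\end{equation}
If $b$ is another K\"ahler metric and $f=\tr_ab$, the Chern--Lu inequality, before taking any trace in $k,l$, is the inequality of Hermitian matrices
\begin{equation} \label{chernlu}
\partial_k\partial_{\ov{l}}f\ \ge\ f\,\partial_k\partial_{\ov{l}}\log f\ \ge\ a^{\ov{j}p}a^{\ov{q}i}b_{p\ov{q}}R^a_{k\ov{l}i\ov{j}}-a^{\ov{j}i}R^b_{k\ov{l}i\ov{j}}.
\end{equation}
We recall the proof. Take normal coordinates for $a$ at a point, with $b$ diagonal there. For a constant vector $\xi$ of type $(1,0)$, we have at this point
$$\partial_\xi\partial_{\ov{\xi}}f=\sum_i\big(b_{i\ov{i}}R^a_{\xi\ov{\xi}i\ov{i}}-R^b_{\xi\ov{\xi}i\ov{i}}\big)+\sum_{i,p}\frac{|\partial_\xi b_{i\ov{p}}|^2}{b_{p\ov{p}}}.$$
By the Cauchy--Schwarz inequality the last sum is at least $|\sum_i\partial_\xi b_{i\ov{i}}|^2/f=|\partial_\xi f|^2/f$, and \eqref{chernlu} follows.

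\begin{lemma} \label{lemmaevolve}
On $M\setminus D$, with $\tr_h\alpha=h^{\ov{j}i}\alpha_{i\ov{j}}$,
$$\Box\log u\le C\tr_h\alpha+\frac{C}{|s|^{4\beta}u}.$$
\end{lemma}

\begin{proof}
Apply \eqref{chernlu} with $(a,b)=(\chi,\omega)$ and contract with $\alpha^{\ov{l}k}$:
$$\partial_tu=-\alpha^{\ov{l}k}\partial_k\partial_{\ov{l}}\tr_\chi\omega\le-\alpha^{\ov{l}k}h^{\ov{j}i}R^\chi_{k\ov{l}i\ov{j}}+\alpha^{\ov{l}k}\chi^{\ov{j}i}R^\omega_{k\ov{l}i\ov{j}}.$$
Apply it again with $(a,b)=(\alpha,\chi)$ and contract with $h^{\ov{l}k}$. As $\alpha$ has bounded curvature,
$$u\,L_\varphi\log u\ge-Cu\tr_h\alpha-h^{\ov{l}k}\alpha^{\ov{j}i}R^\chi_{k\ov{l}i\ov{j}}.$$
When we subtract, the terms containing $R^\chi$ cancel by the symmetry in \eqref{curvature}. Thus
$$u\,\Box\log u\le Cu\tr_h\alpha+C\,|R^\omega|_\alpha\tr_\chi\alpha.$$
Since $\omega$ is uniformly bounded in $C^2$, \eqref{forms} and \eqref{curvature} give $|R^\omega|_\alpha\le C|s|^{-2\beta}$. By \eqref{forms} and Lemma \ref{lemmaC0}, also $\tr_\chi\alpha\le C|s|^{-2\beta}$.
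\end{proof}

\begin{lemma} \label{lemmaC2}
There is a uniform $\gamma>0$ such that $u\le C|s|^{-2\gamma}$.
\end{lemma}

\begin{proof}
Let $\mu_1\ge\mu_2>0$ be the eigenvalues of $\omega$ with respect to $\chi$, so that $\tr_h\chi=\mu_1+\mu_2$ and $\tr_h\omega=\mu_1^2+\mu_2^2$. Using $\chi_0=\omega+\alpha_\ve$, \eqref{forms} and \eqref{eta}, we find on $M\setminus D$
\begin{align*}
\Box(\varphi-\eta)&=1-2(\mu_1+\mu_2)+\mu_1^2+\mu_2^2+\tr_h(\alpha_\ve+dd^c\eta)\\
&\ge(1-\mu_1)^2-2\mu_2+\tfrac12\tr_h\alpha.
\end{align*}
From $\mu_2\chi\le\omega\le C\alpha$ we get $\mu_2\le C/u$ and $\mu_1^2\le C\tr_h\alpha$. As $(1-\mu_1)^2+\mu_1^2\ge1/2$, it follows that
$$\Box(\varphi-\eta)\ge C^{-1}+\tfrac14\tr_h\alpha-\frac{C}{u}.$$
Combining this with Lemma \ref{lemmaevolve}, we can fix a uniform $A\ge2\beta/\delta$ so large that
$$Q:=\log u-A(\varphi-\eta) \quad\textrm{satisfies}\quad \Box Q\le-1+\frac{C}{|s|^{4\beta}u}.$$
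For any $T>0$, the function $Q=\log(|s|^{2A\delta}u)-A\varphi$ attains a maximum on $(M\setminus D)\times[0,T]$, because it tends to $-\infty$ along $D$. If this happens at $t=0$, then $Q\le C$. Otherwise $\Box Q\ge0$ at the maximum, so that $|s|^{2A\delta}u\le|s|^{4\beta}u\le C$ there, and again $Q\le C$ by Lemma \ref{lemmaC0}. The lemma follows with $\gamma=A\delta$.
\end{proof}

In particular, $\chi$ and $\omega$ are uniformly equivalent to $\alpha$ on compact subsets of $M\setminus D$. To obtain decay we use this only on the ball $\{|z|<2\}$, through the Harnack inequality of Krylov--Safonov \cite{KS}:

\begin{quote}
\emph{Let $T>2$, and let $f\ge0$ be a smooth solution of $\partial_tf=a^{pq}(x,t)f_{x_px_q}$ on $\{|x|<2\}\times(0,\infty)\subset\mathbb{R}^4\times\mathbb{R}$, where $\Lambda^{-1}\le(a^{pq})\le\Lambda$. Then $f(0,1)\le C(\Lambda,T)\,f(x,t)$ whenever $|x|\le1$ and $2\le t\le T$.}
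\end{quote}

\begin{lemma} \label{lemmadecay}
There is a uniform $\lambda>0$ such that $|\dot\varphi|\le Ce^{-\lambda t}$ on $M$.
\end{lemma}

\begin{proof}
Let $N>0$ be a uniform bound for $|\varphi|$, let $T=2+4N/\kappa$, and let $o$ be the center of $B$. We claim that there is a uniform $\tau\in(0,1)$ such that every smooth $f\ge0$ with $\Box f=0$ on $M\times[t_0,\infty)$, $t_0\ge0$, satisfies
\begin{equation} \label{harnack}
\inf_Mf(\cdot,t_0+T)\ge\tau f(o,t_0+1).
\end{equation}
Translate time so that $t_0=0$. The Harnack inequality gives $f\ge m:=C^{-1}f(o,1)$ on $B\times[2,T]$. On $M\times[2,T]$ consider
$$w=\frac{\kappa(t-2)-\varphi-N}{4N}.$$
We have $w\le1$ everywhere, $w\le0$ at $t=2$, and $w\ge1/2$ at $t=T$. Outside $B$ we have $\Box\varphi\ge\kappa$ by \eqref{box} and \eqref{barrier}, and hence $\Box w\le0$. So $f-mw$ is nonnegative at $t=2$ and on $B\times[2,T]$, and is a supersolution outside $B$. By the maximum principle it is nonnegative on all of $M\times[2,T]$. Thus $f(\cdot,T)\ge m/2$, which proves the claim.

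Apply \eqref{harnack} to $\sup_M\dot\varphi(t_0)-\dot\varphi$ and to $\dot\varphi-\inf_M\dot\varphi(t_0)$, which are nonnegative for $t\ge t_0$ by the maximum principle. Adding the two inequalities gives
$$\osc_M\dot\varphi(t_0+T)\le(1-\tau)\osc_M\dot\varphi(t_0).$$
Together with Lemma \ref{lemmaC0}, this yields $\osc_M\dot\varphi\le Ce^{-\lambda t}$. Finally, $\int_M\dot\varphi\,\chi^2=0$, so $|\dot\varphi|\le\osc_M\dot\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Only the higher derivative bounds remain, and they follow from local theory in the usual way (compare \cite{TWWY, Chu}). On a coordinate ball relatively compact in $M\setminus D$, the matrices $\chi$ and $\omega$ lie between $\Lambda^{-1}$ and $\Lambda$ for a uniform $\Lambda$. By \eqref{matrix}, the flow there is the Bellman equation
$$\dot\varphi=\min_{\Lambda^{-1}\le X\le\Lambda}\Big\{1-2\tr(X^{-1}\omega)+\tr\big(X^{-1}\omega X^{-1}(\chi_0+dd^c\varphi)\big)\Big\}.$$
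The parabolic Evans--Krylov theorem \cite{Kr, Wa} applies to equations of the form $\partial_tv=\inf_\nu(a_\nu^{pq}v_{x_px_q}+f_\nu)$, where the $a_\nu$ are uniformly elliptic and the $a_\nu,f_\nu$ are bounded and Lipschitz uniformly in $\nu$. It bounds interior H\"older norms of $\partial_tv$ and $D_x^2v$ in terms of these data and $\sup|v|$. In our case the bound holds up to $t=0$, since continuing $\varphi$ by $\varphi_0+tF_\ve(\varphi_0)$ for $-1\le t\le0$ only adds a uniformly Lipschitz function to the right hand side. So the coefficients of $\Box$ are locally uniformly H\"older continuous. Differentiating the equation and applying the Schauder estimates \cite{Li} repeatedly, with smooth initial data $\varphi_0$, bounds all derivatives of $\varphi$ on smaller balls.
\end{proof}

\section{Proof of the main theorem} \label{sectionproof}

We keep the normalizations of Section \ref{sectionestimates}, and now use \eqref{concave} with $\ve=0$. Recall that a bounded $\chi_0$-plurisubharmonic function on $M\setminus D$ has a unique $\chi_0$-plurisubharmonic extension to $M$, whose values on $D$ are its upper limits from $M\setminus D$ \cite[Chapter I, \S5]{De}. It therefore suffices to work on $M\setminus D$ throughout.

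\medskip
\noindent\emph{Existence and convergence.}
By Proposition \ref{mainprop} and the Arzel\`a--Ascoli theorem, there are $\ve_j\to0$ such that $\varphi_{\ve_j}$ converges smoothly on compact subsets of $(M\setminus D)\times[0,\infty)$. The limit $\varphi$ inherits the estimates of the proposition. In particular it is bounded and $\chi_\varphi\ge C^{-1}\omega_0>0$ on $M\setminus D$. So $\varphi(t)\in\Pw$, and $\varphi$ solves \eqref{jflow} with $|\dot\varphi|\le Ce^{-\lambda t}$. Integrating in $t$, we see that $\varphi(t)$ converges uniformly to a bounded function $\varphi_\infty$ and that \eqref{rate} holds. The derivative bounds upgrade this to convergence in $C^\infty_{\mathrm{loc}}(M\setminus D)$. Hence $\chi_{\varphi_\infty}\ge C^{-1}\omega_0$, so $\varphi_\infty\in\Pw$, and $F_0(\varphi_\infty)=\lim_{t\to\infty}\dot\varphi=0$. This proves (ii) and the existence statement in (i).

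\medskip
\noindent\emph{Uniqueness of the flow.}
Let $\varphi$ and $\varphi'$ be any two solutions as in (i). Since their time derivatives are bounded, both are bounded and continuous on $(M\setminus D)\times[0,T]$ for each $T$. By \eqref{eta} we have $\chi_\eta\ge\frac34\alpha$, so $F_0(\eta)>-C_1$ for some constant $C_1$. By \eqref{concave},
$$(\partial_t-L_\varphi)(\varphi-\varphi')\ge0, \qquad (\partial_t-L_\varphi)(\varphi-\eta)\ge F_0(\eta)>-C_1.$$
Thus for $\sigma>0$ the function $w=\varphi-\varphi'+\sigma(\varphi-\eta+C_1t)$ satisfies $(\partial_t-L_\varphi)w>0$. It tends to $+\infty$ along $D$, so it attains a minimum on $(M\setminus D)\times[0,T]$, necessarily at $t=0$. Therefore $w\ge\sigma\inf_M\varphi_0$. Letting $\sigma\to0$ gives $\varphi\ge\varphi'$, and by symmetry $\varphi=\varphi'$.

\medskip
\noindent\emph{Uniqueness for the critical equation.}
Let $v,v'\in\Pw$ satisfy $F_0(v)=F_0(v')=0$ on $M\setminus D$. By \eqref{concave} and \eqref{eta},
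$$L_v(v'-v)\ge0 \ \textrm{ on } M\setminus D, \qquad L_v(\eta-v)\ge F_0(\eta)>0 \ \textrm{ on } M\setminus(B\cup D).$$
For $\sigma>0$, the function $v'-v+\sigma(\eta-v)$ tends to $-\infty$ along $D$ and is a strict subsolution of $L_v$ outside $B$. So it attains its maximum in $B$. Letting $\sigma\to0$, we get $v'-v\le\max_B(v'-v)$ on $M\setminus D$. The subsolution $v'-v$ thus attains its supremum at a point of the connected manifold $M\setminus D$, on which $L_v$ is locally uniformly elliptic. By the strong maximum principle it is constant. This proves (iii) and completes the proof of Theorem \ref{main}. \qed

\end{document}
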